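\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\bydef}{:=}
\newcommand{\veps}{\varepsilon}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Ort}{\mathrm{O}}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AAut}{\mathbf{Aut}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
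\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\tC}{\widetilde{\mathbb{C}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Idempotents and fine gradings]{Idempotents and fine gradings\\ on real associative algebras with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the classification, due to Elduque, Kochetov and Rodrigo-Escudero, of fine gradings up to equivalence on finite-dimensional central simple associative algebras with involution over a real closed field. The argument is based on the primitive idempotents of the identity component. Their Peirce decomposition yields the normal form, their homogeneity in a refinement decides fineness, and the invariants are read off from signs in their corners. The classification for real forms of classical simple Lie algebras other than $D_4$ follows by the usual transfer.
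\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se:intro}

A \emph{grading} on an algebra $\cA$ by a group $G$ is a vector space decomposition
\[
\Gamma:\;\cA=\bigoplus_{g\in G}\cA_g
\]
with $\cA_g\cA_h\subset\cA_{gh}$. If $\cA$ carries an involution, the \emph{components} $\cA_g$ must also be invariant under it. A second grading, possibly by another group, \emph{refines} $\Gamma$ if each of its components lies in a component of $\Gamma$, and $\Gamma$ is \emph{fine} if all its refinements have the same nonzero components as $\Gamma$. An \emph{equivalence} is an isomorphism of algebras (with involution) that maps nonzero components onto components. In finite dimension every grading has a fine refinement, so a list of the fine gradings up to equivalence describes all gradings.

Over an algebraically closed field of characteristic $0$, such a list was obtained for matrix algebras in \cite{BSZ} and for classical simple Lie algebras in \cite{E10}; the monograph \cite{EKmon} gives an account of both. Over the real numbers, maximal abelian diagonalizable groups of automorphisms of classical Lie algebras were studied in \cite{HPP00}, division gradings on simple associative algebras in \cite{BZ16,R16}, their involutions in \cite{BKR_inv}, and gradings by a fixed group in \cite{BKR_Lie}. Building on these works, Elduque, Kochetov and Rodrigo-Escudero \cite{EKR} classified the fine gradings on real central simple associative algebras with involution and deduced the classification for real forms of classical simple Lie algebras.

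The purpose of this paper is to give a simpler proof of their main theorem, \cite[Theorem 4.12 and Corollary 5.17]{EKR} in the numbering of the arXiv version. It appears below, over any real closed field, as Theorem \ref{th:fine} (the list) and Theorem \ref{th:equivalence} (the complete invariants). The proof in \cite{EKR}, the only one we know of, represents the algebra as $\End_\cD(\cV)$. It relies on the theory of antiautomorphisms and isomorphisms of such graded algebras, on universal grading groups, and on the classification of real graded-division algebras and their involutions. We work inside the given algebra with involution $(\cR,\varphi)$, using primitive idempotents $\veps_i$ of the identity component $\cR_e$ that are permuted by $\varphi$. They serve three purposes:

\smallskip

\noindent$\bullet$\quad In Section \ref{se:idempotents}, their Peirce decomposition refines any given grading. For a fine grading, this at once produces a matrix model and shows that the $\veps_i$ are unique, so every equivalence permutes them.

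\smallskip

\noindent$\bullet$\quad In Section \ref{se:fine}, we see that a model is fine precisely when no refinement splits $\cR_e$. The products $\cR_g\cR_{g^{-1}}$ prevent such a splitting, apart from a few small cases.

\smallskip

\noindent$\bullet$\quad In Section \ref{se:equivalence}, each symmetric $\veps_i$ gives a character, the sign of $x\varphi(x)$ for $x\in\veps_i\cR\veps_i$ homogeneous with degree of order at most $2$. These characters are visibly invariant, and the orthogonal, symplectic and affine actions in the theorem are all the natural action on them. This replaces the twisted actions and cocycles of \cite[\S\S 5.2, 5.3]{EKR}. The lifting argument of \cite[\S 5.5]{EKR} is replaced by a Gram--Schmidt process.

\smallskip

Apart from the theorems of Wedderburn and Frobenius, Sections \ref{se:generalities}--\ref{se:equivalence} take for granted only classical facts on hermitian forms, on quadratic forms over $GF(2)$ and on alternating bicharacters, which are stated where needed. The models and the statements are those of \cite{EKR}, and several ideas are borrowed. Graded primitive idempotents, and the construction of a sesquilinear form from one of them, come from \cite[\S\S 2, 3]{E10}. For algebras without involution, such idempotents are used in \cite{R20} to study fineness. The sign of $x\varphi(x)$ characterizes the distinguished involutions of \cite{BKR_inv}. Other debts are recorded next to the arguments concerned.

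Section \ref{se:Lie} gives the consequence for Lie algebras. We claim no simplification of the transfer used there or of the additional analysis of triality needed for $D_4$. The auxiliary results of \cite{EKR} over arbitrary fields are bypassed, not reproved.

Grading groups are written multiplicatively, with identity element $e$. For an abelian group $T$, we put $T_{[n]}\bydef\{t\in T\mid t^n=e\}$ and $T^{[2]}\bydef\{t^2\mid t\in T\}$. The inner automorphism $x\mapsto cxc^{-1}$ is denoted by $\Int(c)$.

\section{Generalities on gradings}\label{se:generalities}

In this section we fix conventions and describe the few graded-division algebras that will be needed. Throughout, $\RR$ is any real closed field, $\CC$ is its algebraic closure, $\HH$ is its quaternion division algebra, and $\tC\bydef\RR\times\RR$. Until Section \ref{se:Lie}, all algebras are associative, unital and finite-dimensional over $\RR$. Involutions of graded algebras are assumed to preserve degrees.

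\subsection{Group gradings}

We always assume that $(\cR,\varphi)$ is \emph{central simple as an algebra with involution}: its only $\varphi$-invariant ideals are $0$ and $\cR$, and its symmetric central elements are the scalars. The center $\KK$ is then $\RR$, $\CC$ or $\tC$. In the first two cases $\cR$ is simple, and in the third it is a product of two central simple algebras exchanged by $\varphi$.

The \emph{support} $\{g\in G\mid\cR_g\ne0\}$ of a grading on $(\cR,\varphi)$ is known to generate an abelian group. Indeed, if $g,h$ are in the support, then $\cR\cR_g\cR=\cR$, so $\cR_g\cR_a\cR_h\ne0$ for some $a$. Applying $\varphi$ to nonzero products, we get $ga=ag$, $ah=ha$ and $gah=hag$, whence $gh=hg$. Therefore, \emph{all grading groups will be abelian}. In particular, centers are graded subalgebras.

The unit element of a graded algebra has degree $e$. Hence equivalences preserve the identity component, and $\cR'_e\subset\cR_e$ for any refinement $\cR=\bigoplus\cR'_h$. Note also that \emph{a grading is not fine if some degree-preserving automorphism of $(\cR,\varphi)$ of order $2$ acts nontrivially on $\cR_e$}, because its eigenspaces give a proper refinement by $G\times\ZZ_2$.

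\subsection{Graded-division algebras}\label{sse:division}

Let $\cD$ be a \emph{graded-division algebra}, that is, a graded algebra whose nonzero homogeneous elements are invertible. Its support $T$ is a finite group, $\cD_e$ is isomorphic to $\RR$, $\CC$ or $\HH$, and $\cD_t=\cD_ex$ for any $0\ne x\in\cD_t$. An equivalence of such algebras induces an isomorphism of their supports. If $\cD_e$ is central, then
\[
xy=\beta(t,u)yx\qquad(x\in\cD_t,\ y\in\cD_u)
\]
defines an alternating bicharacter $\beta:T\times T\to\cD_e^\times$, whose values are roots of unity and whose radical $\rad\beta$ is the support of the center. Every character $T\to\cD_e^\times$ that is trivial on $\rad\beta$ has the form $\beta(\cdot,t)$: there are at most $[T:\rad\beta]$ such characters, and exactly that many of the form $\beta(\cdot,t)$.

In the rest of this section, \emph{$\cD$ is central simple, either as an algebra or as an algebra with some involution}, and $\KK$ is its center. The following is a variant of \cite[Lemma 3.1]{E10} and \cite[Lemma 3.5]{EKR}.

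\begin{lemma}\label{lm:squares}
If $\cD_e=\RR$, then $x^2\in\RR$ for all homogeneous $x\in\cD$. In particular, $T$ is an elementary $2$-group.
\end{lemma}

\begin{proof}
Since $\beta$ takes values $\pm1$, the element $x^2$ is central. Any involution sends $x$ to $\pm x$ and so fixes $x^2$.
\end{proof}

When $\cD_e=\RR$, let $\mu(t)$ be the sign of $x^2$ for $0\ne x\in\cD_t$. Then $\mu(tu)=\mu(t)\mu(u)\beta(t,u)$, so $\mu$ is a quadratic form, written multiplicatively, on the $GF(2)$-space $T$. If moreover $\KK\ne\RR$, then $\rad\beta=\{e,f\}$, where $\mu(f)=-1$ for $\KK=\CC$ and $\mu(f)=1$ for $\KK=\tC$.

Grade $M_2(\RR)$ by $\ZZ_2^2$, giving the two basis elements as degrees to $\left[\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. Grade $\HH$ likewise using $\mathbf{i}$ and $\mathbf{j}$, and give $\CC$ and $\tC$ their nontrivial $\ZZ_2$-gradings. Equip $M_2(\RR)$ with the transposition and $\HH$, $\CC$, $\tC$ with the conjugation. For each $\ell$, fix a primitive $\ell$-th root of unity $\zeta_\ell\in\CC$. The \emph{standard} graded-division algebras, with their \emph{standard involutions} $*$, are the following, where tensor products are graded by direct products of groups:
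\begin{enumerate}
\item[(1)] $\cD(2m;+1)\bydef M_2(\RR)^{\otimes m}$ for $m\ge0$, and $\cD(2m;-1)\bydef M_2(\RR)^{\otimes(m-1)}\otimes\HH$ for $m\ge1$;
\item[(2a)] $\cD(2m+1;\RR)\bydef\cD(2m;+1)\otimes\CC$;
\item[(2b)] $\cD(\ell_1,\ldots,\ell_m;\CC)$, for a multiset of prime powers $\ell_j\ge2$: the $\CC$-algebra generated by $X_j,Y_j$ subject to $X_j^{\ell_j}=Y_j^{\ell_j}=1$ and $X_jY_j=\zeta_{\ell_j}Y_jX_j$, all other pairs of generators commuting. It has its natural grading by $\prod_j\ZZ_{\ell_j}^2$, with $\cD_e=\CC$, and $*$ is the $\CC$-antilinear involution fixing the generators;
\item[(3)] $\cD(2m+1;\pm1)\bydef\cD(2m;\pm1)\otimes\tC$.
\end{enumerate}

We use two classical facts. First, quadratic forms on $\ZZ_2^{2m}$, $m\ge1$, with nondegenerate polarization fall into two classes, distinguished by the Arf invariant \cite[Chapter 9, \S 4]{Sch}; they are the forms $\mu$ of $\cD(2m;\pm1)$. Second, a finite abelian group with a nondegenerate alternating bicharacter $\beta$ with values in $\CC^\times$ has a \emph{symplectic basis} \cite[\S 2.2]{EKmon}: it is the direct product of mutually orthogonal subgroups $\langle a_j\rangle\times\langle b_j\rangle$, where $a_j$ and $b_j$ have prime power order $\ell_j$ and $\beta(a_j,b_j)=\zeta_{\ell_j}$.

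Let $W$ be the group of automorphisms of $T$ induced by self-equivalences of $\cD$. The next result is known (see \cite{BZ16,R16,BKR_inv,R20} and \cite[\S 3.4]{EKR}), and its proof is brief.

\begin{proposition}\label{pr:standard}
Suppose that $\cD_e\subset\KK$.
\begin{enumerate}
\item[(i)] $\cD$ is equivalent to exactly one standard algebra.
\item[(ii)] If $\cD_e=\RR$, then $W=\Aut(T,\mu)$. If $\cD_e=\CC$, then $W\supset\Aut(T,\beta)$ and each element of $W$ takes $\beta$ to $\beta^{\pm1}$.
\item[(iii)] If involutions $*$ and $\dagger$ of $\cD$ agree on $\KK$, then $*=\Int(c)\circ\dagger$ for some nonzero homogeneous $c$ with $c^\dagger=\pm c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cD_e=\RR$. For a basis $\{t_j\}$ of $T$, the algebra $\cD$ is presented by generators $x_j\in\cD_{t_j}$ and relations $x_j^2=\mu(t_j)$, $x_ix_j=\beta(t_i,t_j)x_jx_i$. So the isomorphisms of supports induced by equivalences are exactly the isometries for $\mu$. If $\KK=\RR$ or $\tC$, then $\mu$ is classified by the nondegenerate form it induces on $T/\rad\beta$. If $\KK=\CC$, take a symplectic basis of a complement of $\langle f\rangle$ and multiply its members by $f$ where necessary to make $\mu$ equal to $1$ on each of them. This gives the algebras (1), (3) and (2a).

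Let $\cD_e=\CC$. Then $\cD_e=\KK$, so $\beta$ is nondegenerate. Any symplectic basis yields, after rescaling, generators as in (2b), and the multiset of the $\ell_j$ is determined by $T$. Since an equivalence is $\CC$-linear or $\CC$-antilinear, (i) and (ii) follow.

In (iii), the automorphism $*\circ\dagger$ fixes $\KK$, so it multiplies each $\cD_t$ by a scalar in $\cD_e$. These scalars form a character trivial on $\rad\beta$. Hence the automorphism is $\Int(c)$ for every nonzero $c$ in a suitable component, and we take an eigenvector of $\dagger$ in that component.
\end{proof}

\section{Involutions and primitive idempotents}\label{se:idempotents}

In this section $\Gamma:\cR=\bigoplus_{g\in G}\cR_g$ is a grading on $(\cR,\varphi)$.

\subsection{The Peirce refinement}

\begin{df}
A \emph{frame} is a family of orthogonal idempotents $\veps_i\in\cR_e$ with sum $1$ such that each $\Delta_i\bydef\veps_i\cR_e\veps_i$ is a division algebra and $\varphi(\veps_i)=\veps_{\sigma(i)}$ for some permutation $\sigma$. We write $\cR^{ij}_g\bydef\veps_i\cR_g\veps_j$, and denote by $q$ and $s$ the numbers of fixed points and of $2$-cycles of $\sigma$.
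\end{df}

\begin{lemma}\label{lm:frame}
Frames exist. For any frame and any $0\ne x\in\cR^{ij}_g$, there is an element $x^{-1}\in\cR^{ji}_{g^{-1}}$ with $xx^{-1}=\veps_i$ and $x^{-1}x=\veps_j$. In particular, $\cR^{ij}_g=\Delta_ix$.
\end{lemma}

\begin{proof}
Let $\tr$ be the trace of the left regular representation. The symmetric form $\tr(xy)$ is nondegenerate because $\cR$ is semisimple and the characteristic is $0$. As $\tr(\cR_g)=0$ for $g\ne e$, this form pairs $\cR_g$ nondegenerately with $\cR_{g^{-1}}$. A nilpotent ideal of $\cR_e$ is orthogonal to $\cR_e$, so $\cR_e$ is semisimple.

If $\varphi$ exchanges two simple factors of $\cR_e$, decompose the unit of one into primitive idempotents and add their images. On an invariant simple factor, $\varphi$ is the adjoint involution of a nondegenerate hermitian or skew-hermitian space over a division algebra \cite[Theorem 4.2]{KMRT}. That space is an orthogonal sum of nonisotropic lines and hyperbolic planes. Split each plane into two isotropic lines and take the projections onto all these lines. Together, the chosen idempotents form a frame.

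Given $x$, take $y\in\cR_{g^{-1}}$ with $\tr(xy)\ne0$ and replace it by $\veps_jy\veps_i$, which does not change this trace. Then $0\ne xy\in\Delta_i$, so we can arrange $xy=\veps_i$. Now $yx$ is a nonzero idempotent of $\Delta_j$, hence equals $\veps_j$.
\end{proof}

Call $i$ and $j$ \emph{linked} if $\veps_i\cR\veps_j\ne0$. By the lemma, this is an equivalence relation, and the idempotents in one class add up to a central idempotent. So either there is a single class, or $\KK=\tC$ and there are two classes exchanged by $\sigma$. Let $k$ be the size of a class.

We attach to the indices weights $w_i\in\Lambda\bydef\ZZ_2^q\times\ZZ^s$, as in the proof of \cite[Lemma 4.1]{EKR}. The fixed points of $\sigma$ receive the basis elements of $\ZZ_2^q$, and the two members of the $r$-th $2$-cycle receive $\pm e_r\in\ZZ^s$. Then $w_{\sigma(i)}=-w_i$. For $i\ne j$, the element $w_i-w_j=w_i+w_{\sigma(j)}$ is nonzero and determines the unordered pair $\{i,\sigma(j)\}$. Since $\varphi(\cR^{ij}_g)=\cR^{\sigma(j)\sigma(i)}_g$, giving $\cR^{ij}_g$ the degree $(g,w_i-w_j)$ proves the following.

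\begin{lemma}\label{lm:Peirce}
The nonzero spaces among
\begin{equation}\label{eq:Peirce}
\bigoplus_i\cR^{ii}_g\qquad\text{and}\qquad\cR^{ij}_g+\cR^{\sigma(j)\sigma(i)}_g\quad(i\ne j)
\end{equation}
are the nonzero components of a $G\times\Lambda$-grading on $(\cR,\varphi)$ that refines $\Gamma$.\qed
\end{lemma}

We say that $\Gamma$ is \emph{reduced} if these are its own nonzero components. \emph{Fine gradings are reduced.} For a reduced grading we have $\cR_e=\prod_i\Delta_i$, so the frame is unique: it consists of all primitive idempotents of $\cR_e$.

\subsection{The graded algebras with involution $\cM(\cD,*,\Phi)$ and $\cM^\ex(\cD,k)$}

Let $\cD$ be a graded-division algebra with support $T$ and an involution $*$ that makes it central simple as an algebra with involution. Let $\sigma$ be a permutation of $\{1,\ldots,k\}$ with $\sigma^2=\id$, let $\delta=\pm1$, and let $0\ne d_i\in\cD_{t_i}$ satisfy $d_i^*=\delta d_{\sigma(i)}$. Put $\Phi\bydef\sum_iE_{i,\sigma(i)}\otimes d_i\in M_k(\cD)$. Writing $X^*$ for the transpose of $X$ with $*$ applied to the entries, we have $\Phi^*=\delta\Phi$, so $\varphi(X)\bydef\Phi^{-1}X^*\Phi$ is an involution. Explicitly,
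\begin{equation}\label{eq:phi}
\varphi(E_{ij}\otimes x)=E_{\sigma(j),\sigma(i)}\otimes d_j^{-1}x^*d_i.
\end{equation}
In a divisible abelian group containing $T$, choose $g_i$ with $g_ig_{\sigma(i)}=t_i$, and give $E_{ij}\otimes\cD_t$ the degree $g_ig_j^{-1}t$. This grading is preserved by $\varphi$ and has the frame $\veps_i=E_{ii}\otimes1$. Its refinement \eqref{eq:Peirce} has the components
\begin{equation}\label{eq:components}
\bigoplus_iE_{ii}\otimes\cD_t\qquad\text{and}\qquad E_{ij}\otimes\cD_t+\varphi(E_{ij}\otimes\cD_t)\quad(i\ne j),
\end{equation}
for $t\in T$. We denote the resulting graded algebra with involution by $\cM(\cD,*,\Phi)$.

Next, let $\cD$ be a graded-division algebra that is central simple as an algebra. Grade $\cS\bydef M_k(\cD)$ by $T\times\ZZ^k$, giving $E_{ij}\otimes\cD_t$ the degree $(t,e_i-e_j)$. We denote by $\cM^\ex(\cD,k)$ the algebra $\cS\times\cS^\op$ with the exchange involution and the components $\cS_g\times\cS_g$.

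We call these two kinds of objects \emph{models}. Their gradings are reduced, with one class of linked indices for the first kind and two for the second.

\begin{proposition}\label{pr:model}
If $\Gamma$ is reduced, then $(\cR,\varphi)$ is equivalent to a model.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:frame}, $\cD\bydef\veps_1\cR\veps_1$ is a graded-division algebra. For each $i$ linked to $1$, choose a nonzero homogeneous $v_i\in\veps_i\cR\veps_1$. Then $E_{ij}\otimes x\mapsto v_ixv_j^{-1}$ identifies $M_k(\cD)$ with the ideal corresponding to the class of $1$. The spaces $E_{ij}\otimes\cD_t$ become the nonzero $\cR^{ij}_g$, with $g=t$ if $i=j$. If there are two classes, \eqref{eq:Peirce} shows that we have obtained $\cM^\ex(\cD,k)$.

If there is one class, the nonzero graded space $\veps_{\sigma(1)}\cR\veps_1$ is $\varphi$-invariant. So it contains a homogeneous $y\ne0$ with $\varphi(y)=\delta y$, $\delta=\pm1$. Put
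\[
x^*\bydef y^{-1}\varphi(x)y\quad(x\in\cD),\qquad d_i\bydef y^{-1}\varphi(v_i)v_{\sigma(i)}\in\cD.
\]
As $\varphi(y^{-1})=\delta y^{-1}$, the map $*$ is an involution and $d_i^*=\delta d_{\sigma(i)}$. Finally,
\[
v_{\sigma(j)}\,(d_j^{-1}x^*d_i)\,v_{\sigma(i)}^{-1}=\varphi(v_j)^{-1}\varphi(x)\varphi(v_i)=\varphi(v_ixv_j^{-1}),
\]
which is \eqref{eq:phi}. The pair $(\cD,*)$ is central simple because $(\cR,\varphi)$ is.
\end{proof}

\subsection{Standard models}\label{sse:moves}

The components \eqref{eq:components} do not involve the grading group. It is therefore immediate that each of the following \emph{moves} turns $\cM(\cD,*,\Phi)$ into an equivalent model:
\begin{enumerate}
\item[(a)] Renumber the indices.
\item[(b)] Replace each $d_i$ by $c_i^*d_ic_{\sigma(i)}$, for nonzero homogeneous $c_i\in\cD$. The equivalence is $X\mapsto C^{-1}XC$ with $C=\diag(c_1,\ldots,c_k)$.
\item[(c)] Replace $(*,\Phi,\delta)$ by $(\Int(c)\circ*,\,c\Phi,\,\pm\delta)$, for a nonzero homogeneous $c$ with $c^*=\pm c$. This does not change $\varphi$.
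\item[(d)] Transport $*$ and $\Phi$ along an equivalence $\cD\to\cD'$.
\end{enumerate}
Moves (a)--(c) leave each diagonal component $\bigoplus_iE_{ii}\otimes\cD_t$ in place. Using (a) and (b), we can always arrange that
\begin{equation}\label{eq:Phi}
\Phi=\diag\left(d_1,\ldots,d_q,\begin{bmatrix}0&1\\\delta&0\end{bmatrix},\ldots,\begin{bmatrix}0&1\\\delta&0\end{bmatrix}\right),\qquad k=q+2s.
\end{equation}

\begin{df}
The model is \emph{standard} if $\cD$ and $*$ are standard, $\Phi$ has the form \eqref{eq:Phi}, and $\delta=1$ when $\KK\ne\RR$. It is then denoted by $\cM(\cD,q,s,\ul{d},\delta)$, where $\ul{d}=(d_1,\ldots,d_q)$.
\end{df}

If $\cD_e\subset\KK$, then the moves make $\cM(\cD,*,\Phi)$ standard. Indeed, by Proposition \ref{pr:standard}, move (d) makes $\cD$ standard, and then (c) makes $*$ standard. If $\KK\ne\RR$ and $\delta=-1$, apply (c) with a nonzero skew-symmetric $c\in\KK$; it is homogeneous because the skew-symmetric part of $\KK$ is a graded line. Finish with (a) and (b).

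\section{Fine gradings on algebras with involution}\label{se:fine}

By Proposition \ref{pr:model}, it remains to decide which models are fine.

\subsection{Necessary conditions}

The automorphism $\tau$ in the following proof is the one used in \cite[Proposition 20]{R16} and \cite[Theorem 4.10]{EKR}.

\begin{proposition}\label{pr:De}
If a model is fine, then either $\cD_e=\RR$, or $\cD_e=Z(\cD)\simeq\CC$ and $T$ is not an elementary $2$-group.
\end{proposition}

\begin{proof}
Suppose $\cD_e\simeq\HH$, so that all $\Delta_i\simeq\HH$. We can choose $u_i\in\Delta_i$ with $u_i^2=-\veps_i$ and $\varphi(u_i)=-u_{\sigma(i)}$. This is clear on the $2$-cycles of $\sigma$. At a fixed point, it holds because any involution of $\HH$ negates some nonzero pure quaternion. Then $u\bydef\sum_iu_i$ satisfies $u^2=-1$ and $\varphi(u)=u^{-1}$. So $\Int(u)$ is a degree-preserving automorphism of $(\cR,\varphi)$ of order $2$, nontrivial on $\cR_e$, and the grading is not fine.

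Now suppose that $\cD_e\simeq\CC$ and we are in one of the two cases below. We construct a degree-preserving automorphism $\tau$ of $\cD$ of order $2$ that is the conjugation on $\cD_e$.

\smallskip

\noindent$\bullet$ Case 1: $\cD_e$ is not central. Take a homogeneous $x$ that does not commute with $\cD_e$, and let $\tau\bydef\Int(x)$. For homogeneous $y\ne0$ we have $\tau(y)=ay$ with $a\in\cD_e$, so $\tau^2(y)=|a|^2y$. As $\tau^2$ fixes $y^{|T|}\in\cD_e$, we get $|a|=1$, so $\tau^2=\id$.

For $\cM^\ex(\cD,k)$, this is the only case, and applying $\tau$ entrywise to both factors shows that the grading is not fine. For $\cM(\cD,*,\Phi)$, choose $x$ within its component so that $x^*=\pm x$. After move (c) with $c=x$, if necessary, $*$ is the conjugation on $\cD_e$. Moreover, $\tau(y)^*=x^{-1}y^*x=\tau(y^*)$ for all $y$.

\smallskip

\noindent$\bullet$ Case 2: $\cD_e$ is central and $T$ is an elementary $2$-group. Here $*$ is $\CC$-antilinear, so we can choose nonzero symmetric homogeneous elements whose degrees form a basis of $T$. Their squares are real and they commute up to sign. Hence they generate a $*$-invariant graded real form of the $\CC$-algebra $\cD$. Let $\tau$ be the conjugation with respect to this form.

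\smallskip

In both cases $*$ commutes with $\tau$ and is the conjugation on $\cD_e$. Bring $\Phi$ to the form \eqref{eq:Phi} and let $i\le q$. If $d_i$ commutes with $\cD_e$, then $\RR d_i$ is the $\delta$-eigenspace of $*$ in $\cD_{t_i}$, so $\tau(d_i)=\pm d_i$. Otherwise $a^*d_ia=\bar{a}^2d_i$ runs through $\cD_{t_i}$ as $a$ runs through $\cD_e$, so move (b) achieves $\tau(d_i)=\pm d_i$. Let $\cD'$ be $\cD$ with the $T\times\ZZ_2$-grading obtained by splitting the components into eigenspaces of $\tau$. It is a graded-division algebra in which $*$ preserves degrees and the entries of $\Phi$ are homogeneous. By \eqref{eq:components}, $\cM(\cD',*,\Phi)$ is a proper refinement of $\cM(\cD,*,\Phi)$.
\end{proof}

The next two constructions are those of \cite[Theorem 4.11 and Proposition 4.9]{EKR}; we use the second also when $\cD_e=\RR$.

\begin{proposition}\label{pr:small}
Let $\cD$ be standard. The following models are not fine:
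\begin{enumerate}
\item[(i)] $\cM^\ex(\cD,k)$ with $k\le2$;
\item[(ii)] $\cM(\cD,2,0,\ul{d},\delta)$ with $\cD_e=\CC$ or $t_1=t_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $k\le2$, the involution $\rho(E_{ij}\otimes x)\bydef E_{k+1-j,k+1-i}\otimes x^*$ of $\cS$ preserves degrees. Then $(a,b)\mapsto(\rho(b),\rho(a))$ is a degree-preserving automorphism of $(\cR,\varphi)$ of order $2$ that moves $(1,0)\in\cR_e$.

(ii) The degree $z$ of $E_{12}\otimes1$ satisfies $z\ne e$ and $z^2=t_1t_2^{-1}$. So its order $n$ is finite, and the central field $\cD_e$ contains a primitive $n$-th root of unity. The element $P\bydef E_{12}\otimes1+\varphi(E_{12}\otimes1)$ is symmetric, invertible and of degree $z$, and $\Int(P)$ exchanges the two factors of $\cR_e=\cD_e\times\cD_e$. Since $P^n\in\cR_e$ commutes with $P$, it is central. Thus $\Int(P)^n=\id$, and the eigenspaces of $\Int(P)$ over $\cD_e$ give a proper refinement. They are $\varphi$-invariant: if $PX=\lambda XP$, then $\varphi(X)P=\bar\lambda P\varphi(X)$, and $\bar\lambda=\lambda^{-1}$.
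\end{proof}

\subsection{The classification}

No other obstructions occur. Step 3 below is a version, with whole components in place of elements, of an argument in \cite[Theorem 3.30]{EKmon} and \cite[Theorem 4.7]{EKR}.

\begin{proposition}\label{pr:fine}
Consider a standard model, or a model $\cM^\ex(\cD,k)$ with $\cD$ standard. If it satisfies the conclusion of Proposition \ref{pr:De} and is not listed in Proposition \ref{pr:small}, then it is fine.
\end{proposition}

\begin{proof}
Let $\Gamma'$ be a refinement of its grading $\Gamma$, with identity component $\cR'_e\subset\cR_e$. The components of $\Gamma$, their products and their intersections are $\Gamma'$-graded subspaces.

\smallskip

\noindent$\bullet$ Step 1: \emph{if $\cR'_e=\cR_e$, then $\Gamma'$ is not proper.} A nonzero $\cR^{ij}_g$ is $\Gamma'$-graded, so it contains a $\Gamma'$-homogeneous $x\ne0$. Being equal to $\Delta_ix$, it has a single $\Gamma'$-degree, which is also that of $\varphi(\cR^{ij}_g)$. For $0\ne v\in\cR^{ij}_h$, we have $\cR^{ii}_gv=v\cR^{jj}_g$, so $\cR^{ii}_g$ and $\cR^{jj}_g$ have the same $\Gamma'$-degree. Hence none of the spaces \eqref{eq:Peirce} splits.

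\smallskip

\noindent$\bullet$ Step 2: \emph{if all $\veps_i\in\cR'_e$, then $\cR'_e=\cR_e$.} This is clear if $\cD_e=\RR$. Otherwise $\beta$ is nondegenerate and $T^{[2]}\ne\{e\}$, so some $\beta(t,u)$ is not real. Take nonzero $\Gamma'$-homogeneous $x\in\cR^{ii}_t$ and $y\in\cR^{ii}_u$. Then $\beta(t,u)\veps_i=xyx^{-1}y^{-1}\in\cR'_e$, and so $\Delta_i\subset\cR'_e$.

\smallskip

\noindent$\bullet$ Step 3: \emph{all $\veps_i\in\cR'_e$, except possibly for $(q,s)=(2,0)$.} Let $i\ne j$ be linked and choose $g$ with $\cR^{ij}_g\ne0$. By \eqref{eq:Peirce} and Lemma \ref{lm:frame}, $\cR_g\cR_{g^{-1}}$ is an ideal of $\cR_e$ that lies in $\veps_i\cR+\veps_{\sigma(j)}\cR$ and contains $\veps_i$ and $\veps_{\sigma(j)}$. Thus
\[
\cR_g\cR_{g^{-1}}=\Delta_i+\Delta_{\sigma(j)}
\]
is $\Gamma'$-graded. If $k\ge3$, intersecting these spaces for two values of $j$ shows that $\Delta_i$ is $\Gamma'$-graded. If $k\le2$, the model is standard: for $(q,s)=(0,1)$ take $j=\sigma(i)$, and for $(q,s)=(1,0)$ we have $\Delta_1=\cR_e$. In each case the unit $\veps_i$ of the graded algebra $\Delta_i$ has degree $e$.

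\smallskip

\noindent$\bullet$ Step 4: \emph{the case $(q,s)=(2,0)$.} Here $\cR_e=\RR\times\RR$ and $t_1\ne t_2$. If $\cR'_e\ne\cR_e$, then $\cR'_e=\RR$, so $\{1\}$ is a frame for $\Gamma'$ and $(\cR,\Gamma')$ is a graded-division algebra. Let $z$ be the $\Gamma$-degree of $E_{12}\otimes1$. By Lemma \ref{lm:squares}, a nonzero $\Gamma'$-homogeneous element of $\cR_z$ has its square in $\RR^\times$. This contradicts $z^2=t_1t_2^{-1}\ne e$.
\end{proof}

Propositions \ref{pr:standard} and \ref{pr:model}, Subsection \ref{sse:moves} and the three propositions above prove the first half of the main theorem.

\begin{theorem}\label{th:fine}
Let $(\cR,\varphi)$ be finite-dimensional and central simple as an algebra with involution over a real closed field $\RR$. A group grading on $(\cR,\varphi)$ is fine if and only if it makes $(\cR,\varphi)$ equivalent to one of the following:
\begin{enumerate}
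\item[(1)] $\cM\bigl(\cD(2m;\pm1),q,s,\ul{d},\delta\bigr)$;
\item[(2a)] $\cM\bigl(\cD(2m+1;\RR),q,s,\ul{d},1\bigr)$;
\item[(2b)] $\cM\bigl(\cD(\ell_1,\ldots,\ell_m;\CC),q,s,\ul{d},1\bigr)$, with some $\ell_j\ne2$ and $(q,s)\ne(2,0)$;
\item[(3)] $\cM\bigl(\cD(2m+1;\pm1),q,s,\ul{d},1\bigr)$;
\item[(4)] $\cM^\ex\bigl(\cD(2m;\pm1),k\bigr)$, with $k\ge3$;
\end{enumerate}
where in (1), (2a) and (3) we require $\deg d_1\ne\deg d_2$ if $(q,s)=(2,0)$.\qed
\end{theorem}

\begin{remark}
This is the list of \cite[Theorem 4.12]{EKR}. The sign $\delta$ there records whether $\varphi$ is orthogonal or symplectic, so it is the opposite of ours for $\cD(2m;-1)$.
\end{remark}

\section{The equivalence problem}\label{se:equivalence}

In this section we classify all standard models, fine or not.

\subsection{Sign characters}

Let $(\cD,*)$ be standard. For $u\in T_{[2]}$ and $0\ne x\in\cD_u$, the element $xx^*$ is a symmetric element of $\cD_e^\times$, hence real. Its sign $\chi_0(u)$ depends only on $u$, and $\chi_0$ is a character of $T_{[2]}$. Inspection of the definitions shows that $\chi_0=1$ in cases (1), (2a) and (2b), while in case (3) $\chi_0$ has kernel the support of $\cD(2m;\pm1)$ and $\chi_0(f)=-1$.

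Put $H\bydef T^{[2]}\rad\beta$ and $V\bydef T/H$. Thus $H=T^{[2]}$ in case (2b), and $H$ is the support of $\KK$ otherwise. The map
\begin{equation}\label{eq:identification}
tH\mapsto\chi_t\bydef\chi_0\,\beta(\cdot,t)|_{T_{[2]}}
\end{equation}
is a bijection from $V$ onto the set of characters of $T_{[2]}$ that agree with $\chi_0$ on $\rad\beta$. In case (2b) this is seen in a symplectic basis, and in the other cases $T_{[2]}=T$ and it was noted in Subsection \ref{sse:division}.

Now let $\cR=\cM(\cD,q,s,\ul{d},\delta)$ and $i\le q$. For $x\in\cD_u$ with $u\in T_{[2]}$, equation \eqref{eq:phi} gives $\varphi(E_{ii}\otimes x)=\beta(u,t_i)E_{ii}\otimes x^*$. So the character $\chi_{t_i}$ has an intrinsic meaning:
\begin{equation}\label{eq:sign}
x\varphi(x)\in\chi_{t_i}(u)\,\RR_{>0}\,\veps_i\quad\text{for all }0\ne x\in\cR^{ii}_u,\ u\in T_{[2]}.
\end{equation}

Write $d\sim d'$ if $d'=c^*dc$ for some nonzero homogeneous $c\in\cD$. This equivalence relation describes move (b); compare \cite[Proposition 5.8]{EKR}.

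\begin{lemma}\label{lm:congruence}
Let $0\ne d\in\cD_t$ and $0\ne d'\in\cD_{t'}$ satisfy $d^*=\delta d$, $d'^*=\delta d'$ and $tH=t'H$. Then $d'\sim d$ or $d'\sim-d$. Moreover, $d\sim-d$ if and only if $\chi_t\ne1$.
\end{lemma}

\begin{proof}
Passing to $c^*dc$ multiplies the degree by an arbitrary square, so we may assume $t'\in t\rad\beta$. We cannot have $t'=tf$, since then $d'$ would be the product of $d$ and a skew-symmetric central element. So $t'=t$, and $d'\in\RR^\times d$ because $\RR d$ is the $\delta$-eigenspace of $*$ in $\cD_t$. Taking $c$ real proves the first claim. Finally, for $0\ne c\in\cD_u$, the element $c^*dc$ has degree $t$ only if $u\in T_{[2]}$, and then $c^*dc=\beta(u,t)\,d\,c^*c\in\chi_t(u)\RR_{>0}\,d$.
\end{proof}

If $\chi_{t_i}=1$, then we are not in case (3), $t_i\in H$ and $\delta=1$. By the lemma, exactly one of $d_i\sim1$ and $d_i\sim-1$ holds.

\begin{df}\label{df:signature}
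Let $n_\pm$ be the number of $i\le q$ with $\chi_{t_i}=1$ and $d_i\sim\pm1$. The \emph{signature} of $\ul{d}$ is $|n_+-n_-|$. It is $0$ in case (3) and when $\delta=-1$.
\end{df}

This number is also intrinsic. Use move (b) to make $d_i=\pm1$ whenever $\chi_{t_i}=1$, and let $i,j$ be two such indices. For $x=E_{ij}\otimes c$ with $0\ne c\in\cD_u$, we have $x\varphi(x)=d_id_j\,E_{ii}\otimes cc^*$. This lies in $\cR_e$ exactly when $u\in T_{[2]}$, and then $cc^*>0$. Hence:
\begin{equation}\label{eq:relative}
d_i\sim d_j\iff x\varphi(x)\in\RR_{>0}\,\veps_i\text{ for some homogeneous }x\in\veps_i\cR\veps_j.
\end{equation}

\subsection{The classification}

The group $W$ fixes $\rad\beta$ pointwise, so it acts on the characters in \eqref{eq:identification} by $\chi\mapsto\chi\circ\alpha^{-1}$. Let $A$ be the resulting group of permutations of $V$.

To describe $A$ in case (2b), let $V_r$ be the image of $T_{[2^r]}$ in $V$, for $r\ge0$. These subspaces form a flag $\cF$. For $r\ge1$, the formula
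\[
\langle aH,bH\rangle_r\bydef\beta(a,b)^{2^{r-1}}\in\{\pm1\}\qquad(a,b\in T_{[2^r]})
\]
defines an alternating form on $V_r$ with radical $V_{r-1}$, as one sees in a symplectic basis. Let $\SP(V,\cF)$ be the subgroup of $\GL(V)$ preserving all $V_r$ and all these forms.

\begin{proposition}\label{pr:A}
With $\bar\beta$ and $\bar\mu$ the forms induced on $V$, the group $A$ is:
\begin{enumerate}
\item[(1)] the orthogonal group $\Ort(V,\mu)$;
\item[(2a)] the symplectic group $\SP(V,\bar\beta)$;
\item[(2b)] the group $\SP(V,\cF)$;
\item[(3)] the affine orthogonal group $V\rtimes\Ort(V,\bar\mu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Proposition \ref{pr:standard}(ii). In the first three cases, $\chi_0=1$ and $\chi_t\circ\alpha^{-1}=\chi_{\alpha(t)}$, so $W$ acts on $V$ in the natural way. This settles (1) and gives one inclusion in (2a) and (2b).

In (2a), write $T=V\times\langle f\rangle$ and let $\gamma\in\SP(V,\bar\beta)$. Then $\mu(v)\mu(\gamma(v))=(-1)^{\lambda(v)}$ for some $\lambda\in\Hom(V,\ZZ_2)$. As $\mu(f)=-1$, the automorphism given by $v\mapsto\gamma(v)f^{\lambda(v)}$ and $f\mapsto f$ preserves $\mu$, and it induces $\gamma$. The reverse inclusion in (2b) is proved in Subsection \ref{sse:flag}.

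In (3), write $T=V\times\langle f\rangle$ with $V=\ker\chi_0$. As $\mu(f)=1$, the elements of $W$ are given by $\alpha^{-1}(v)=\gamma^{-1}(v)f^{\lambda(v)}$ and $\alpha(f)=f$, with arbitrary $\gamma\in\Ort(V,\bar\mu)$ and $\lambda\in\Hom(V,\ZZ_2)$. Write $(-1)^\lambda=\beta(\cdot,v_0)$, so $v_0\in V$ is also arbitrary. For $t,v\in V$, we get $\chi_t(\alpha^{-1}(v))=\beta(v,v_0\gamma(t))$. Thus $\alpha$ acts as $t\mapsto v_0\gamma(t)$.
\end{proof}

We can now prove the second half of the main theorem.

\begin{theorem}\label{th:equivalence}
Two standard models $\cM(\cD,q,s,\ul{d},\delta)$ are equivalent if and only if they have the same $\cD$, $q$, $s$, $\delta$ and signature, and their multisets
\[
\{(\deg d_1)H,\ldots,(\deg d_q)H\}
\]
in $V$ lie in the same orbit of the group $A$ of Proposition \ref{pr:A}. The models $\cM^\ex(\cD,k)$ with $\cD$ standard are pairwise inequivalent, and none of them is equivalent to a standard model.
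\end{theorem}

\begin{proof}
An equivalence $\psi:\cR\to\cR'$ of models maps $\cR_e$ onto $\cR'_e$. So it maps the frame onto the frame, say $\veps_i\mapsto\veps'_{\pi(i)}$, respecting $\sigma$ and linkage. Thus it preserves the kind of the model and the numbers $k$, $q$ and $s$. It restricts to an equivalence of corners $\veps_i\cR\veps_i$, each of which is $\cD$ or $\cD^\op\simeq\cD$, so $\cD'=\cD$. This proves the claims about $\cM^\ex(\cD,k)$.

For standard models, $\psi$ permutes the diagonal components in \eqref{eq:components} according to a single $\alpha\in W$, the one induced on any corner. By \eqref{eq:sign},
\begin{equation}\label{eq:transport}
\chi_{t'_{\pi(i)}}=\chi_{t_i}\circ\alpha^{-1}\qquad(i\le q),
\end{equation}
so the multisets lie in one orbit. By \eqref{eq:relative}, the signatures agree. The sign $\delta$ matters only in case (1). There, the linear bijection $X\mapsto\Phi X$ conjugates $\varphi$ to $X\mapsto\delta X^*$. So the trace of the operator $\varphi$ is $\delta k$ times the trace $\pm2^m$ of $*$ on $\cD$, and this determines $\delta$.

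Conversely, suppose that the invariants agree and that $\alpha\in W$ carries the first multiset to the second. Apply to the first model move (d), with a self-equivalence of $\cD$ inducing $\alpha$, and restore the standard form by moves (a)--(c). By what we have just proved, this keeps $q$, $s$, $\delta$ and the signature, and it changes the characters according to \eqref{eq:transport}. So we may assume that the two multisets are equal. Then $n_++n_-$ and $|n_+-n_-|$ agree. Move (c) with $c=-1$, followed by (b) on the $2\times2$ blocks, interchanges $n_+$ and $n_-$, so we may assume that both of these numbers agree. After renumbering, Lemma \ref{lm:congruence} gives $d_i\sim d'_i$ for all $i\le q$, and move (b) finishes the proof.
\end{proof}

Applied to the list in Theorem \ref{th:fine}, this gives exactly the invariants of \cite[Corollary 5.17]{EKR}.

\subsection{Proof of Proposition \ref{pr:A} in case (2b)}\label{sse:flag}

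We must lift a given $\gamma\in\SP(V,\cF)$ to $\Aut(T,\beta)$. The odd part of $T$ is orthogonal to the $2$-part and contributes nothing to $V$, so we may assume that $T$ is a $2$-group. Take a symplectic basis with $\ell_1\ge\ell_2\ge\cdots$. Since $\gamma$ preserves $\cF$, we can choose $a'_j,b'_j\in T_{[\ell_j]}$ representing $\gamma(a_jH)$ and $\gamma(b_jH)$. We correct these pairs one after another, keeping them in $T_{[\ell_j]}$ and in the same cosets of $H=T^{[2]}$.

Let $a=a'_p$, $b=b'_p$, $\ell_p=2^r$ and $\zeta=\zeta_{\ell_p}$. As $\gamma$ preserves $\langle\cdot,\cdot\rangle_r$, we have $\langle aH,bH\rangle_r=-1$, so $\beta(a,b)$ has order $\ell_p$. Replacing $b$ by an odd power, we get $\beta(a,b)=\zeta$. Now let $c$ be $a'_j$ or $b'_j$ with $j>p$. Since $\langle cH,aH\rangle_r=\langle cH,bH\rangle_r=1$, we have $\beta(c,a)=\zeta^{2x}$ and $\beta(c,b)=\zeta^{2y}$ for some integers $x,y$. Replace $c$ by
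\[
c\,a^{-2y}\,b^{2x}.
\]
This element lies in $cH$, is orthogonal to $a$ and $b$, and remains orthogonal to the earlier pairs. It lies in $T_{[\ell_j]}$, because $c^{\ell_j}=e$ forces $\ell_p$ to divide $2x\ell_j$ and $2y\ell_j$.

At the end, $a_j\mapsto a'_j$, $b_j\mapsto b'_j$ defines an endomorphism of $T$ that preserves $\beta$ and induces $\gamma$. It is an automorphism since $\beta$ is nondegenerate.\qed

\section{Gradings on classical simple Lie algebras}\label{se:Lie}

Let $\cL$ be a real form of a classical simple Lie algebra not of type $D_4$. Then $\cL$ is the derived algebra of the Lie algebra $\Skew(\cR,\varphi)$ of skew-symmetric elements of a central simple algebra with involution, where $\varphi$ is
\begin{itemize}
\item of the second kind and of degree $r+1$ for $A_r$, $r\ge2$;
\item symplectic of degree $2r$ for $C_r$, $r\ge1$ (with $C_1=A_1$);
\item orthogonal of degree $2r+1$ for $B_r$, $r\ge2$, or of degree $2r$ for $D_r$, $r\ge5$.
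\end{itemize}
Three known facts apply. The support of a group grading on $\cL$ generates an abelian group \cite[Proposition 1.12]{EKmon}. Restriction is an isomorphism of affine group schemes $\AAut(\cR,\varphi)\to\AAut(\cL)$ (see \cite[Theorems 3.7 and 3.9]{EKmon} and \cite[\S 4]{BKR_Lie}). Finally, an isomorphism between the automorphism group schemes of two finite-dimensional algebras induces a bijection between their equivalence classes of fine gradings by abelian groups \cite[Theorems 1.38 and 1.39]{EKmon}. They yield the following consequence, which is spelled out series by series in \cite[\S 6.3]{EKR}.

\begin{corollary}
Up to equivalence, the fine gradings on $\cL$ are the restrictions of the gradings in Theorem \ref{th:fine} whose underlying algebra with involution is isomorphic to $(\cR,\varphi)$. Two of them are equivalent if and only if the invariants of Theorem \ref{th:equivalence} agree.\qed
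\end{corollary}

For type $D_4$, the case of orthogonal involutions of degree $8$ in Theorems \ref{th:fine} and \ref{th:equivalence} supplies the associative classification on which \cite[\S 6.4]{EKR} is based. The rest of that argument, which uses triality and \cite{EK_G2D4}, is unchanged.

\end{document}
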